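\documentclass[aps,prd,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\te{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{A convergent sequence of realizable closures beyond the direct interaction approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper addresses the closure problem for the randomly stirred Navier-Stokes equations beyond the lowest order of the Martin, Siggia and Rose formalism, which is the direct interaction approximation (DIA). We construct a sequence of self-consistent closures whose first member is the DIA. Each member is realizable, conserves energy, is solvable for all times and contains every DIA diagram. For any fixed ultraviolet cutoff, the $n$-th member gives the two-time correlation with an error of order $\mathrm{Re}^{2n+2}$, uniformly in time, and the sequence converges to the exact correlation on finite time intervals at every Reynolds number. By contrast, the three-loop truncation of the 2PI effective action can predict a negative variance at arbitrarily small Reynolds number.
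\end{abstract}

\maketitle

\section{Introduction}

Our aim is to carry the closure derived from the Martin, Siggia and Rose (MSR) approach \cite{MSR} past its lowest order, while keeping it a consistent statistical theory. In ref.~\cite{C25}, following Krommes \cite{Kr78}, a Bethe-Salpeter equation for the three point correlation is obtained from the two-particle irreducible (2PI) effective action. At lowest order it gives Kraichnan's direct interaction approximation (DIA) \cite{K59,C26}. If a fluctuation-response relation is also imposed, it gives the closure of McComb and Yoffe \cite{LET}. Ref.~\cite{C25} suggests dropping this relation and resumming higher orders. The first step is supported by numerical solutions of the DIA, which violate the relation in the inertial range \cite{KF}. We shall take the second.

Let us state the problem. We work in a periodic box in two or three dimensions. Let $\cV$ be the space of real, divergenceless, zero mean fields with wave numbers $k\le\Lambda$. The cutoff $\Lambda$ is arbitrary, and finite unless we say otherwise. We write $a\cdot b$ for the spatial mean of the scalar product, and $|a|^2=a\cdot a$. The Navier-Stokes equations (NSE) are
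\be
(\partial_t+L)u=\lambda B(u,u)+f,\qquad u(0)=0,
\label{NSE}
\te
where $L=-\nu\nabla^2$ has least eigenvalue $\mu>0$, $B(a,b)=-\frac12\Pi[(a^j\partial_j)b+(b^j\partial_j)a]$, and $\Pi$ projects on $\cV$. In viscous units $\lambda$ is the Reynolds number of the stirring. The force is Gaussian, homogeneous and white in time: $f\,dt=\sigma\,dW$, with $W$ a Wiener process, $N=\sigma\sigma^\dagger$ and $\varepsilon={\rm tr}\,N$. Energy conservation is expressed by
\be
a\cdot B(b,c)+b\cdot B(c,a)+c\cdot B(a,b)=0.
\label{cyc}
\te
We seek closed equations for $C(t,t')=\av{u(t)\otimes u(t')}$.

The obstacle at higher orders is realizability, namely that $C$ must be the covariance of some random field. The DIA has this property because it is exact for a random coupling model \cite{K61} and has a Langevin representation \cite{K70,Leith}. For a linear oscillator with random frequency, Kraichnan found that the natural higher truncations are inadmissible. He solved two successive stochastic models of that oscillator, and suggested that a convergent sequence of models exists \cite{K61}. For the NSE the vertex corrections have remained a difficulty, and in practice they are treated empirically \cite{Kr02,FKO}. We know of no realizable extension of the DIA that includes them exactly.

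A different line of work truncates the Wiener-Hermite expansion of the velocity \cite{MS,HLRZ}. This is realizable and conserves energy, but it discards the part of the nonlinear term that exceeds the retained degree. It therefore does not contain the DIA, and at low degree it underestimates the energy decay \cite{CC}. Memory corrections to such truncations have been studied with the Mori-Zwanzig formalism \cite{LS}.

We shall combine the two lines. We keep the Wiener-Hermite expansion up to degree $n$, in a noise that is determined self-consistently. We treat the excess as the Langevin representation of the DIA treats the whole nonlinear term. Calling $C_n$ the resulting correlation, we prove the following.
\begin{enumerate}
\item[(i)] For $n=1$ the closure is the DIA. For every $n$ it contains all DIA diagrams with their exact weights.
\item[(ii)] For every $n$ and $\lambda$ it has a unique solution for all times. This solution is realizable and obeys the exact energy balance. It has a limit as $\Lambda\to\infty$, also in three dimensions, if $\varepsilon$ stays finite.
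\item[(iii)] For $0\le\lambda\le1$, $\sup_{t,t'\ge0}|C_n-C|\le c\,\lambda^{2n+2}$, with $c$ depending on $n$, $\Lambda$, $\nu$ and $N$.
\item[(iv)] For every $\lambda\ge0$ and $T<\infty$, $C_n\to C$ uniformly on $[0,T]^2$ as $n\to\infty$.
\end{enumerate}

We proceed as follows. Section \ref{closure} presents the closure equations. Section \ref{rep} represents them as a dynamical system and proves (ii). Section \ref{comp} compares them with the MSR expansion, which gives (iii) and completes (i). Section \ref{conv} proves (iv), and section \ref{FR} discusses the scope of the results. The Appendix shows by an example that the three-loop 2PI closure, which has the same formal accuracy as our $n=2$, is not realizable. Throughout, $c$ denotes a constant that may change from line to line.

\section{The closure equations}\label{closure}

Let $\eta$ be a centered Gaussian field with the dressed self-correlation
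\be
\av{\eta(t)\otimes\eta(s)}=\bar N(t,s)=N\delta(t-s)+F(t,s).
\te
We represent the velocity as a Wick polynomial of degree $n\ge1$,
\be
v(t)=\sum_{j=0}^n\int_{[0,t]^j}ds_1\cdots ds_j\;K_j(t;s_1,\dots,s_j):\!\eta(s_1)\cdots\eta(s_j)\!:\,,
\label{ansatz}
\te
with symmetric kernels that vanish when some $s_i>t$. The kernel $G=K_1$ is the mean response to $\eta$. Let $P$ project on Wick degrees $\le n$, and let $Q=1-P$. The closure is
\begin{align}
q(t)&=\lambda\,QB(v(t),v(t)),\qquad r(t)=\int_0^tds\;G(t,s)\,q(s),\label{qr}\\
F(t,s)&=\av{q(t)\otimes q(s)},\label{F}\\
(\partial_t+L)v&=\eta+\lambda P\left[B(v,v)+2B(v,r)\right],\label{lang}
\end{align}
and $C_n(t,t')=\av{v(t)\otimes v(t')}$. Thus the excess $q$ is replaced by a Gaussian force with the same covariance. The field $r$ that $q$ would have produced reacts back on $v$.

Eq.~(\ref{lang}) is to be read kernel by kernel. Let $[X]_j$ be the kernel of degree $j$ that Wick's theorem assigns to $X$, with contractions $\bar N$. Then for $s_i\le t$
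\be
K_j(t;s_1,\dots,s_j)=\delta_{j1}e^{-(t-s_1)L}+\lambda\int_0^tdt'\,e^{-(t-t')L}\left[B(v,v)+2B(v,r)\right]_j(t';s_1,\dots,s_j).
\label{kern}
\te
Eqs.~(\ref{F}) and (\ref{kern}) are a finite, deterministic, polynomial system for $K_0,\dots,K_n$ and $F$.

This system is of Volterra type. Let $\delta K(t)$ and $\delta F(t)$ be the largest differences between two bounded solutions up to time $t$. Then
\be
\delta K(t)\le c\int_0^t(\delta K+\delta F),\qquad \delta F(t)\le c\,\delta K(t)+c\int_0^t\delta F .
\te
Hence the solution is unique. By the same estimates, iteration gives a local solution, which depends continuously on the data and continues for as long as it stays bounded. By uniqueness it inherits the symmetries of the stirring. In particular $K_0=0$.

The three point correlation of the closure is
\be
C^{(3)}_n(t,t',t'')=\av{v\otimes v'\otimes v''}+\av{r\otimes v'\otimes v''}+\av{v\otimes r'\otimes v''}+\av{v\otimes v'\otimes r''},
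\label{three}
\te
where primes indicate the time arguments. Indeed, Novikov's formula and eq.~(\ref{F}) give
\be
\av{\eta(t)\otimes v(t')}=NG(t',t)^\dagger+\lambda\av{B(v,v)\otimes r'}.
\te
Multiplying eq.~(\ref{lang}) by $v'$ therefore yields the usual equation for the two point correlation, with eq.~(\ref{three}) in the transfer term.

For $n=1$ the field $v$ is Gaussian and $q=\lambda:\!B(v,v)\!:$. Then $F$ is the one-loop noise kernel, and $2\lambda PB(v,r)=-\int_0^tds\,\Sigma(t,s)v(s)$, where for any fixed vector $a$
\be
\Sigma(t,s)a=-4\lambda^2\av{B\big(v(t),G(t,s)B(v(s),a)\big)}.
\te
This is the Langevin form of the DIA \cite{K70,Leith}. The first term in eq.~(\ref{three}) vanishes, and the other three are the $GCC$ terms of the lowest order closure of ref.~\cite{C25}.

For $n=2$, let subscripts denote Wick degrees and let $P_j$ project on degree $j$. Then $q_3=2\lambda:\!B(v_1,v_2)\!:$, $q_4=\lambda:\!B(v_2,v_2)\!:$, and
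\begin{align}
(\partial_t+L)v_1&=\eta+2\lambda P_1\left[B(v_1,v_2)+B(v_2,r_3)\right],\nonumber\\
(\partial_t+L)v_2&=\lambda P_2\left[B(v_1,v_1)+B(v_2,v_2)+2B(v_1,r_3)+2B(v_2,r_4)\right].
\end{align}
The kernel $K_2$ is a mean second order response, and its equation takes the place of the Bethe-Salpeter equation.

\section{The closure as a dynamical system}\label{rep}

We now show that the closure is the NSE with a modified rule for multiplying random variables. For linear equations, an algebraic representation of the random coupling model was given by Frisch and Bourret \cite{FB}.

Let $\cX_0$ be the Gaussian space spanned by $W$. Let $\cX'$ be an independent Gaussian space, separable and infinite dimensional. On $\cX_0\oplus\cX'$, let $\cA$ be the Hilbert space of polynomials of degree $\le n$, and $\cR$ that of Wick polynomials with degrees from $n+1$ to $2n$. The norm is $\|a\|^2=\av{|a|^2}$.

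Since $\cR$ is separable, we may fix a linear isometry $J:\cR\to\cX'$ whose range has infinite codimension. It turns a polynomial of excessive degree into a Gaussian variable, and it preserves covariances. Its adjoint $J^*:\cA\to\cR$ inverts $J$ on its range and vanishes on the orthogonal complement. We define a commutative product on $\cA$ by
\be
a*b=P(ab)+JQ(ab)+P(a\,J^*b)+P(b\,J^*a).
\label{star}
\te
It is not associative. What matters is that
\be
\Phi(a,b,c)\equiv\av{(a*b)\,c}=\av{abc}+\av{(J^*a)\,b\,c}+\av{a\,(J^*b)\,c}+\av{a\,b\,(J^*c)}
\label{Phi}
\te
is totally symmetric. A Gaussian polynomial of degree $\le j$ obeys the hypercontractive bound \cite{Janson}
\be
\av{a^4}^{1/4}\le3^{j/2}\|a\|.
\label{hyper}
\te
Applying it to each term of eq.~(\ref{Phi}), we find $\|a*b\|\le4\cdot3^n\|a\|\|b\|$.

We shall need certain subalgebras. Given a closed subspace $\cS\subset\cX_0$, put $\cS_0=\cS$ and $\cS_{i+1}=\cS\oplus J\cR(\cS_i)$, where $\cR(\cS_i)$ is the part of $\cR$ built from $\cS_i$. These spaces increase, and the closure $\hat\cS$ of their union obeys $\hat\cS=\cS\oplus J\cR(\hat\cS)$. Hence the polynomials of degree $\le n$ on $\hat\cS$ form a subalgebra $\cA(\cS)$. Two facts follow by induction on $i$. First, if $\cS\perp\cS'$, then $\hat\cS$ and $\hat\cS'$ are orthogonal, and so independent. Second, an isometry of $\cS$ onto $\cS'$ extends to an isometric isomorphism of $\cA(\cS)$ onto $\cA(\cS')$.

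Let $\cB$ be the map $B$ on $\cV\otimes\cA$, with the random coefficients multiplied by $*$. Consider
\be
(\partial_t+L)v=f+\lambda\cB(v,v),\qquad \cB(v,v)=PB(v,v)+JQB(v,v)+2PB(v,J^*v),
\label{model}
\te
with $v(0)=0$. Let $z$ be the solution for $\lambda=0$. Then $v-z$ obeys an ordinary differential equation in a Hilbert space, with a bounded quadratic term, so there is a unique local solution. Picard iteration keeps $v(t)$ in $\cV\otimes\cA(\cS)$, where $\cS$ is spanned by $W$ up to time $t$. Thus $v(t)$ does not depend on the future force, and It\^o's formula applies.

Because $\Phi$ is symmetric, eq.~(\ref{cyc}) gives $\av{v\cdot\cB(v,v)}=0$. Therefore
\be
\frac d{dt}\|v\|^2+2\av{v\cdot Lv}=\varepsilon,\qquad \|v\|^2\le\frac{\varepsilon}{2\mu}.
\label{energy}
\te
This is the exact energy balance, and it shows that the solution is global. The same argument applies to any other quadratic invariant of $B$, such as helicity, or enstrophy in two dimensions.

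To identify eq.~(\ref{model}) with the closure, take its solution $v$ and define $q=\lambda QB(v,v)$, $F=\av{q\otimes q}$ and $\eta=f+Jq$. Then $\eta$ is Gaussian with self-correlation $\bar N$. Solve eq.~(\ref{kern}) locally with this given $F$, and let $\tilde v$, $\tilde q$ and $\tilde r$ be the fields defined by eqs.~(\ref{ansatz}) and (\ref{qr}). Only the linear term of $\tilde v$ survives the action of $J^*$, and $J^*\eta=q$. Hence
\be
\tilde r-J^*\tilde v=\int_0^tds\;G(t,s)\,[\tilde q(s)-q(s)].
\te
Subtracting eq.~(\ref{model}) from eq.~(\ref{lang}) for $\tilde v$, we get $\|\tilde v-v\|(t)\le c\int_0^t\|\tilde v-v\|$. So $\tilde v=v$, the pair $(K,F)$ solves the closure, and
\be
r=J^*v.
\te
In particular the statistics do not depend on the choice of $J$, and eq.~(\ref{three}) is $\Phi(v,v',v'')$.

It remains to exclude a blow up of the kernels, which the energy does not control when $\bar N$ is degenerate. Choose orthonormal $\zeta_1,\dots,\zeta_j\in\cX'$ orthogonal to the range of $J$. Add to eq.~(\ref{model}) the force $\sum_i\epsilon_i\zeta_ih_i(t)$, with bounded $h_i(t)\in\cV$. The previous argument still applies, with this force added to $\eta$. The component of $v$ along $\zeta_1\cdots\zeta_j$ is then
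\be
j!\,\epsilon_1\cdots\epsilon_j\int K^\epsilon_j\,h_1\cdots h_j,
\te
and $K^\epsilon_j\to K_j$ as $\epsilon\to0$. On the other hand, the mixed derivatives of $v$ with respect to distinct $\epsilon_i$, taken at $\epsilon=0$, obey a triangular system of linear equations. Their coefficients are bounded by eq.~(\ref{energy}). By Gronwall's inequality the $j$-th mixed derivative is at most $c(T)\prod_i\int|h_i|\,dt$ for $t\le T$. Hence $|K_j|\le c(T)$. Since eqs.~(\ref{hyper}) and (\ref{energy}) also bound $F$, the closure is solvable for all times. It is realizable, because $C_n$ is the covariance of the random field $v$.

Finally we remove the cutoff, assuming $\varepsilon<\infty$. Let $\cX'$ be spanned by countably many independent spatial white noises. It contains each wave vector with infinite multiplicity, so we may choose $J$ to commute with translations. Then $*$ commutes with them too, and we may solve eq.~(\ref{model}) among homogeneous fields, those for which $a(x+y)$ is the translate by $y$ of the random variable $a(x)$. For such fields the mean square of $a(x)$ is independent of $x$. Writing $\cB$ as a divergence and using the bound on $*$, we get
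\be
\|L^{-1/2}\cB(a,b)\|\le c\,\|a\|\|b\|,
\te
with $c$ independent of $\Lambda$.

The operator $L^{1/2}e^{-tL}$ has norm at most $t^{-1/2}$. The integral form of eq.~(\ref{model}) with $\Lambda=\infty$ is therefore a contraction, for a time that depends only on bounds for $\|v\|$ and $\|z\|$. Its solution has $\int\av{v\cdot Lv}dt<\infty$, so the variational It\^o formula \cite{PR} gives eq.~(\ref{energy}) again, and the solution is global. If $v_\Lambda$ is the solution with cutoff and $\Pi_\Lambda$ the corresponding projector, then
\be
\|v-v_\Lambda\|(t)\le\|(1-\Pi_\Lambda)v(t)\|+c\int_0^tds\,(t-s)^{-1/2}\|v-v_\Lambda\|(s).
\te
It follows that $v_\Lambda\to v$ on bounded time intervals. This completes (ii).

\section{The closure and the MSR expansion, a comparison}\label{comp}

Iterating the integral forms of eqs.~(\ref{NSE}) and (\ref{model}) expresses $u$ and $v$ as sums over the same binary trees, with $z$ at the leaves and the same deterministic kernels. A contribution of order $\lambda^{m-2}$ to the correlation consists of two trees joined at their roots, with $m$ leaves in all. The leaves carry Gaussian variables $\xi_1,\dots,\xi_m\in\cX_0$.

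In the exact theory the random factor is $\av{\xi_1\cdots\xi_m}$, whose pairings are Wyld's diagrams \cite{Wyld}. In the closure it is the inner product of the two trees evaluated with $*$, which we call the value of the joined tree. Since $\Phi$ is symmetric, the value does not depend on the position of the root. It may be computed as an inner product across any line, or as $\Phi$ at any vertex.

We claim that the value equals $\av{\xi_1\cdots\xi_m}$ whenever $m\le2n+2$. The case $m=2$ is trivial. For $m\ge3$ there is a vertex whose three branches have at most $m/2$ leaves each. To find it, keep moving into a branch that holds more than half of the leaves.

A branch with at most $n$ leaves evaluates to the ordinary product of its leaves, because neither $Q$ nor $J^*$ contributes. If all three branches are of this kind, eq.~(\ref{Phi}) reduces to its first term and the claim holds. Otherwise $m=2n+2$, and some line has $n+1$ leaves on each side. The two sides evaluate to $Pa+JQa$ and $Pb+JQb$, where $a$ and $b$ are the ordinary products. Since $Pa$ and $Pb$ are orthogonal to $\cX'$, the inner product is $\av{Pa\,Pb}+\av{Qa\,Qb}=\av{ab}$. This proves the claim.

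Thus the expansions of $C_n$ and $C$ agree through order $\lambda^{2n}$. Both are even in $\lambda$. For $C_n$ this follows from the symmetry $\lambda\to-\lambda$, $K_j\to(-1)^{j-1}K_j$ of eqs.~(\ref{F}) and (\ref{kern}).

To bound the remainders, stop the iteration at order $\lambda^{2n+2}$. What is left is a finite sum of trees of at least that order, in which some leaves are $u$, or $v$, instead of $z$. All moments of $u$ are bounded uniformly in $t$ and $\lambda$, by It\^o's formula and eq.~(\ref{cyc}). For $v$ we have eq.~(\ref{energy}) and the bound on $*$. Each time integration costs at most $1/\mu$. This proves (iii). The same argument shows that eq.~(\ref{three}) has an error of order $\lambda^{2n+1}$, uniformly in time.

We turn to diagrams of arbitrary order. The value is multilinear in the $\xi_i$. By the second fact on subalgebras, it depends only on their covariances. Weyl's theorem on orthogonal invariants \cite{Weyl} then makes it a sum over pairings of products of covariances, each with a numerical weight. The closure is therefore a weighted sum of Wyld's diagrams. The weight of a diagram is the value obtained when each pair of leaves carries its own member of an orthonormal family.

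The DIA diagrams are those that reduce to a single line by repeatedly deleting a bubble, that is, two vertices joined by two lines. We show by induction that their weight is one. For this purpose we allow more general labels. The pairs of leaves are assigned mutually orthogonal subspaces $\cS$. Each pair carries a unit vector $\theta\in\cA(\cS)$ with a single Wick degree between $1$ and $n$.

Let $a$ and $b$ belong to the subalgebra generated by the other subspaces. Wick degrees add when the factors are independent, so the last two terms of eq.~(\ref{star}) vanish and $a*\theta=(P+JQ)(a\theta)$. Hence
\be
\av{(a*\theta)(b*\theta)}=\av{ab}.
\label{bubble}
\te
Here we used that each cross term between $P$ and $JQ$ equals $\av a\av b\av{\theta\,J^*\theta}=0$.

There are two kinds of bubble. The first consists of one tree line and one pair of leaves, and eq.~(\ref{bubble}) deletes it. The second consists of two pairs of leaves, with labels $\theta$ and $\theta'$. Both of its vertices evaluate to $\theta*\theta'$, which equals $\theta\theta'$ or $J(\theta\theta')$. This is again an admissible label, and it is carried by the line that replaces the bubble. The reduction ends with $\av{\theta^2}=1$, which completes (i).

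\section{Convergence at arbitrary Reynolds number}\label{conv}

We shall prove that $\sup_{t\le T}\|v-u\|\to0$ as $n\to\infty$, which implies (iv). In this section constants do not depend on $n$. We use a relative energy argument, as in the theory of measure-valued solutions \cite{BDS}. It cannot be applied directly to $u$, which is an unbounded random variable. We therefore compare $v$ with bounded processes whose Wick expansions converge very fast.

Fix $0=t_0<\dots<t_m=T$, and let $\Delta(t)$ collect the increments $W(\min(t,t_{i+1}))-W(\min(t,t_i))$. A test process is $Y(t)=\Psi(t,\Delta(t))$, where $\Psi$ is a $\cV$-valued trigonometric polynomial in its second argument. Its frequencies are fixed, and its coefficients are continuous and piecewise $C^1$ in $t$. With $D(y)=-Ly+\lambda B(y,y)$, It\^o's formula defines $\rho$ and $S$ through
\be
dY=[D(Y)+\rho]\,dt+S\,dW.
\te
For a Gaussian variable $\xi$ of variance $s^2$ we have
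\be
\|Qe^{i\xi}\|^2=e^{-s^2}\sum_{j>n}\frac{s^{2j}}{j!}\le\frac{s^{2n+2}}{(n+1)!}.
\te
Thus $\|QY\|$ and $\|QB(Y,Y)\|$ decay faster than any exponential of $n$, uniformly in $t$.

Suppose that $|Y|\le M'$, and put $e=v-Y$. Then
\be
\frac d{dt}\|e\|^2\le2\lambda I+\|e\|^2+\|\rho\|^2+\|\sigma-S\|^2,\qquad I=\av{e\cdot\cB(v,v)}-\av{e\cdot B(Y,Y)},
\te
with the Hilbert-Schmidt norm on $\sigma-S$. Now $\av{v\cdot\cB(v,v)}=0$, and $Y$ is orthogonal to $\cX'$, so
\be
\av{e\cdot\cB(v,v)}=-\av{PY\cdot[B(v,v)+2B(v,r)]}.
\te
By eqs.~(\ref{hyper}) and (\ref{energy}), replacing $PY$ by $Y$ causes an error of at most $c\,3^{3n/2}\|QY\|$, which tends to zero. Substituting $v=Y+e$ and using eq.~(\ref{cyc}), we obtain
\be
I=-\av{Y\cdot B(e,e)}-2\av{Y\cdot B(e,r)}+\av{r\cdot B(Y,Y)}+o(1).
\te
The third term tends to zero, because $r=Qr$ and $\|r\|\le\|v\|$. Moreover $\|r\|\le\|e\|$, because $r=J^*v$ depends only on the projection of $v$ on $\cX'$, which is also that of $e$. If $\beta$ is the norm of $B$, it follows that $|I|\le3\beta M'\|e\|^2+o(1)$. Gronwall's inequality gives
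\be
\limsup_{n\to\infty}\;\sup_{t\le T}\|v-Y\|^2\le e^{(6\lambda\beta M'+1)T}\left[\|Y(0)\|^2+\int_0^Tdt\left(\|\rho\|^2+\|\sigma-S\|^2\right)\right].
\label{rel}
\te

We now choose $Y$. Take $M\ge1$, and let $\tau$ be the first time at which $|u|=M$. Put $\alpha=\mu/|N|$, where $|N|$ is the operator norm. It\^o's formula gives $|u|^2-\varepsilon t\le\mathcal M-\frac\alpha2[\mathcal M]$, where $\mathcal M=2\int u\cdot\sigma\,dW$ and $[\mathcal M]$ is its quadratic variation. The exponential martingale inequality then yields
\be
p_M\equiv{\rm Prob}(\tau\le T)\le e^{-\alpha(M^2-\varepsilon T)}.
\te
Let $\chi$ be smooth, with $0\le\chi\le1$, equal to one for $|y|\le M$ and to zero for $|y|\ge M+1$. Let $U$ solve
\be
dU=\chi(U)\,[D(U)\,dt+\sigma\,dW],\qquad U(0)=0.
\te
Then $|U|\le M+1$, and $U=u$ until time $\tau$. The residuals of $U$ are $\rho=(\chi-1)D(U)$ and $S-\sigma=(\chi-1)\sigma$. They vanish before $\tau$ and are bounded by $cM^2$. So for $U$ the bracket in eq.~(\ref{rel}) is at most $cM^4p_M$. Also $\|U-u\|^2\le cM^2p_M^{1/2}$.

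The process $U$ is not a test process, but it can be approximated by test processes with $M'=M+3$. We do this in three steps.

First, take the continuous Euler-Maruyama approximation $X$ of $U$. The coefficients are smooth and compactly supported, so $X\to U$ in mean square, uniformly on $[0,T]$, as the step tends to zero \cite{KP}. For a fixed step, $X(t)$ is a smooth function of $\Delta(t)$, piecewise smooth in $t$, with polynomially bounded derivatives.

Second, replace $X$ by $\varphi(X)$. Here $\varphi$ is smooth and compactly supported, equals the identity for $|y|\le M+2$, and obeys $|\varphi|\le M+3$. By It\^o's formula and dominated convergence, $\varphi(X)$ and its drift and diffusion coefficients converge in mean square to those of $U$.

Third, cut off $\varphi(X)$ smoothly outside $|\Delta|\le R$, extend it periodically in $\Delta$, and take a Fej\'er mean. The supremum does not increase. The Fej\'er means converge uniformly, together with the derivatives that enter It\^o's formula. The effect of the cutoff vanishes as $R\to\infty$, since the derivatives grow polynomially and $\Delta$ has Gaussian tails.

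The exponential in eq.~(\ref{rel}) is the same for all these approximations. Passing to the limit in them, we find
\be
\limsup_{n\to\infty}\;\sup_{t\le T}\|v-u\|^2\le c\,M^4\,e^{cM-\alpha M^2/2},
\te
with $c$ independent of $M$. Letting $M\to\infty$ proves (iv).

\section{Final Remarks}\label{FR}

We have extended the lowest order MSR closure to a sequence of closures of arbitrarily high accuracy, with no adjustable parameters and no fluctuation-response assumption. Each one is the exact statistics of a dynamical system, and so keeps the realizability and energy balance of the DIA. The sequence converges to the true correlation without any smallness assumption. This provides a convergent sequence of models of the kind suggested in ref.~\cite{K61}, although our models are not defined through Kraichnan's collective couplings.

The results have definite limits. Statements (iii) and (iv) hold at finite cutoff, and (iv) holds on finite time intervals, with no rate. For $n\ge2$ we do not claim that thermal equilibrium is preserved exactly. Nor do we claim random Galilean invariance, or a Kolmogorov spectrum, at any finite $n$. The kernel $K_n$ has $n+1$ space-time arguments, so $n=2$ is the natural case for a numerical study.

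\appendix

\section{Three loops are not realizable, an example}

The three-loop 2PI closure keeps the skeleton diagrams with two and four vertices. It is a polynomial Volterra system, so on $0\le t\le1$ its solution is analytic near $\lambda=0$. Its expansion contains exactly those Wyld diagrams that are built from these skeletons.

In three dimensions we stir four modes and their conjugates independently, with white noise. The first has wave vector $k_0=Z\hat z$ and polarization $b=(1,i,0)/\sqrt2$. The other three have horizontal unit wave vectors $k_j$ at angles $\phi_j$, and polarizations
\be
e_j=w_j+\frac{iy}Z\,\hat z,\qquad w_j=\hat z\times k_j,
\te
with $y$ real. We choose the $k_j$ rational and generic, and $Z$ an integer. We then choose the box and the cutoff to contain all the modes involved. Here dots denote the bilinear product of vectors.

The horizontal modes do not interact with each other. Indeed, $(e_i\cdot k_j)e_j+(e_j\cdot k_i)e_i$ is proportional to $\hat z\times(k_j-k_i)$, which is parallel to $k_i+k_j$ and is removed by the pressure. The mode $k=k_0+k_1+k_2+k_3$ is therefore first excited at order $\lambda^3$, by six trees. In each of them the horizontal modes act on $k_0$ in some order $\pi$.

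At order $\lambda^6$ the variance of this mode is a sum over pairs $(\pi,\pi')$. If $\pi$ and $\pi'$ have the same first entry or the same last entry, the diagram is built from smaller skeletons and is retained. Otherwise it is a skeleton with six vertices and is omitted. Thus each $\pi$ is paired with itself and with the two orders obtained from it by an adjacent transposition.

Let $Z\to\infty$. Every line in the chain has damping $\nu Z^2(1+o(1))$, and the horizontal modes are frozen during its lifetime. All the time integrals are then asymptotic to the same positive multiple of $Z^{-14}$. Let $\kappa$ be the horizontal wave vector accumulated so far. Up to a common factor $-i$, mode $j$ acts on the polarization through the $2\times2$ matrix
\be
M_j(\kappa)=iy+w_j\cdot\kappa+w_jk_j^T .
\te
The variance at $t=1$ of the component of mode $k$ along $b$ is therefore, at leading order, a positive multiple of
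\be
V=\sum_{(\pi,\pi')\ {\rm retained}}a_\pi\bar a_{\pi'},\qquad a_\pi=\bar b\cdot M_{\pi_3}(k_{\pi_1}+k_{\pi_2})\,M_{\pi_2}(k_{\pi_1})\,M_{\pi_1}(0)\,b .
\te

We evaluate $V$ at $\phi_j=2\pi j/3$. Using $k_j\cdot b=e^{i\phi_j}/\sqrt2$, $\bar b\cdot w_j=-ie^{-i\phi_j}/\sqrt2$ and $k_i\cdot w_j=\sin(\phi_i-\phi_j)$, we find
\be
a_\pi=i\left(\frac38-\frac98y+\frac32y^2-y^3\right)+{\rm sgn}(\pi)\,\frac{\sqrt3}2\left(\frac34-\frac54y+y^2\right).
\te
The cubic is positive at $y=0$ and negative at $y=1$, while the quadratic has no real zero. At a zero of the cubic we thus have $a_\pi={\rm sgn}(\pi)\,a$ with $a\ne0$, and
\be
V=6\,(1-2)\,a^2<0 .
\te
By continuity $V$ stays negative at nearby generic rational wave vectors. Fix these, and then fix $Z$ large. The three-loop closure predicts a negative variance for all sufficiently small $\lambda\ne0$. For the same stirring, our $n=2$ closure has the same order of accuracy and is realizable at every $\lambda$.

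\end{document}
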